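# Dynamic Length Scales in Glass-Forming Liquids: Exact Results for the Response to a Modulated Field

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically how the relaxation of a supercooled liquid responds to a spatially modulated potential. Simulations by Kim *et al.* suggested that the length scale of this response is comparable to the four-point length, and agreed only partly with inhomogeneous mode-coupling theory (IMCT). We work within stochastic β-relaxation theory, which adds to IMCT the fluctuations that dominate below eight dimensions. We prove that the response and the four-point function bound each other in real space, at any time, for any strength of the fluctuations and in any dimension $d$. For exponential decay, the four-point length lies between one and two times the response length. The response exponent obeys $2-\eta\le d/2$, which excludes the IMCT value 4 in three dimensions and coincides with the simulated value 1.5. In the mean-field limit we express the response exactly through the lifetime of a jump process. This yields the crossover from $q^{-2}$ to $q^{-4}$, the amplitude of the $q^{-4}$ tail and explicit bounds on the scaling function, which has no Ornstein–Zernike pole.

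## 1. Introduction

The slowing down of a supercooled liquid is accompanied by growing spatial correlations of its motion [1]. These are usually measured by the four-point structure factor $S_4(q,t)$, which defines a length $\xi_4$. A second route is to apply a weak static potential of wave number $q$ and record the change $\chi_U(q,t)$ of the two-point function [2]. This defines a length $\xi_U$, which has been argued to scale like $\xi_4$ [3].

Kim, Saito, Miyazaki, Biroli and Reichman [4] measured $\chi_U$ in a soft-sphere mixture. They found $\xi_U$ somewhat smaller than $\xi_4$, with a similar temperature dependence. They also found that the decay with $q$ steepens between the β and α regimes, as IMCT predicts, but that the exponents do not take their IMCT values. They concluded that a theory of fluctuations below the upper critical dimension $d_u=8$ [5,6] was needed.

Such a theory now exists. Stochastic β-relaxation (SBR) was introduced by Rizzo [7], tested on lattice models [8] and derived for Brownian particles [9]. Its four-point length has recently been compared with simulations across the mode-coupling crossover [10].

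Three questions raised by Ref. 4 nevertheless remain. First, the link between the two lengths rests on the relation $S_4\propto\chi_U^2$ [3,6,9]. This is the lowest order of an expansion that fails for $d<8$. Second, the $q^{-4}$ decay in Ref. 4 suggests $2-\eta_\alpha=4$, whereas the growth of the amplitude gives 1.5. Third, the mean-field scaling function itself has not been determined. Its $q^{-4}$ tail was announced in Ref. 2 and examined numerically in Ref. 11, and Ref. 9 still lists the large-argument form of the corresponding late-β function as unknown.

The aim of this work is to answer these questions within SBR, without expanding in the fluctuations. Section 2 defines the observables and Sec. 3 recalls the IMCT predictions. Section 4 introduces the model and proves a comparison principle. Section 5.1 relates the four-point function to the response, and Sec. 5.2 solves for the mean-field response. Section 6 summarizes the results and their limits.

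## 2. General development

Divide the liquid into cells $x\in\mathbb Z^d$, and let $\mu_x(t)\in[0,1]$ be a coarse-grained two-time correlator, such as a local overlap. Near the crossover, the leading effect of a weak static potential is to shift the local distance from the mode-coupling transition [2]. Let $\chi_U(y,t)$ be the derivative of $\langle\mu_0(t)\rangle$ with respect to this shift in cell $y$, and let

$$G_4(x,t)=\langle\mu_0\mu_x\rangle-\langle\mu_0\rangle^2 .$$

Their Fourier transforms are $\chi_U(q,t)$ and $S_4(q,t)$. The former corresponds, up to an amplitude, to the singular part of the function measured in Ref. 4. The small-$q$ expansion $\chi_U(q)=\chi_U(q=0)[1-q^2\xi_U^2+\dots]$ defines

$$\xi_U^2=\frac{\sum_y|y|^2\chi_U(y)}{2d\sum_y\chi_U(y)},\tag{1}$$

and $\xi_4$ is defined in the same way. Below, $c$ and $C$ denote positive constants that may change from line to line.

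## 3. IMCT predictions

The exponent parameter $\lambda\in[1/2,1)$ fixes $a\in(0,1/2)$ and $b\in(0,1]$ through

$$\lambda=\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)} .$$

We write $\gamma=1/2a+1/2b$, $z=4\gamma$ and $r=a/b$. At a distance $\epsilon$ from the transition, IMCT gives $\xi\propto\epsilon^{-1/4}$ and $\tau_\alpha\propto\xi^z$. In the α regime it predicts [2]

$$\chi_U(q,t)=\frac{\Xi(q\xi)}{\sqrt\epsilon\,(\sqrt\epsilon+\Gamma q^2)}\,g_\alpha(t/\tau_\alpha),\tag{2}$$

where $\Gamma$ is a stiffness and $\Xi$ is left undetermined. Hence $\chi_U(q=0)\propto\xi^{2-\eta_\alpha}$ with $2-\eta_\alpha=4$. Since $g_\alpha(u)\propto u^b$ at small $u$, the $q$ dependence in Eq. (2) is that of the coefficient of $t^b$ in the late β regime.

## 4. Model

In SBR, the deviation $g_x(t)$ of the local correlator from its plateau solves [7–10]

$$\frac{d}{dt}\int_0^t g_x(t-t')g_x(t')\,dt'-\lambda g_x(t)^2-\nabla^2g_x(t)=\sigma_x,\qquad g_x\simeq t^{-a}\quad(t\to0).\tag{3}$$

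Here $\nabla^2$ is the nearest-neighbor Laplacian with any positive stiffness. The separation parameter is $\sigma_x=\sigma+\sqrt\Delta\,Z_x$, where the $Z_x$ are independent standard Gaussian variables, and $\sigma<0$ is the liquid side. Physical averages are averages over $Z$. Setting $\Delta=0$ gives the β-scaling limit of IMCT.

The observable is $\mu_x=f(g_x(t))$, with $f$ any nondecreasing function with values in $[0,1]$. Examples are a mobility indicator, or the usual linear expression cut off at the physical bounds of the correlator.

We take two standard properties as input and do not rederive them.

**(A)** In a finite periodic box, Eq. (3) and its linearization have solutions that are smooth for $t>0$. Their short-time expansions in powers of $t^a$ can be differentiated term by term. In particular, $g_x=t^{-a}+O(t^a)$. This well-posedness is presupposed in applications of SBR.

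**(B)** For uniform $\sigma<0$, one has $g\simeq-Bt^b$ at long times, with $B>0$ [12]. Moreover $-\dot g$ is completely monotone, and hence decreasing and log-convex. It inherits this from the overdamped mode-coupling correlators [13], of which $g$ is the scaling limit. Property (B) is used only in Sec. 5.2.

Set $\Lambda=2(1-\lambda)$ and $n=-\dot g$. Linearizing the first two terms of Eq. (3) gives the operator

$$\begin{aligned}L_g\phi&=2\frac{d}{dt}\int_0^tg(t-t')\phi(t')\,dt'-2\lambda g\phi\\&=\Lambda g(t)\phi(t)+2\int_0^tn(t-t')\,[\phi(t)-\phi(t')]\,dt'.\end{aligned}\tag{4}$$

The second form follows by cutting the integral at $t-\delta$, differentiating, and using $\delta\, g(\delta)\to0$.

**Comparison principle.** *Each $g_x(t)$ is strictly decreasing in $t$ and nondecreasing in every $\sigma_y$.*

Equation (3), apart from its initial condition, is invariant under rescaling of time. Therefore $\psi_x=t\,n_x(t)$ satisfies

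$$(L_g-\nabla^2)\psi=0.\tag{5}$$

At short times $\psi_x\simeq at^{-a}>0$. If $\psi$ had a first zero, at some site and time, then Eq. (4) would give $L_g\psi<0$ there, while $-\nabla^2\psi\le0$. This contradicts Eq. (5), so $n_x>0$.

Now take two fields $\sigma_x\ge\tilde\sigma_x$, with solutions $g$ and $\tilde g$. Put $\bar g=(g+\tilde g)/2$ and $\bar n=-d\bar g/dt$. Since Eq. (3) is quadratic,

$$(L_{\bar g}-\nabla^2)(g-\tilde g)=\sigma_x-\tilde\sigma_x\ge0 .$$

Furthermore,

$$(L_{\bar g}-\nabla^2)e^{kt}=e^{kt}\Big[\Lambda\bar g_x(t)+2\int_0^t\bar n_x(u)(1-e^{-ku})\,du\Big].$$

On any bounded time interval this is positive for large $k$. At short times that is because $\bar g>0$, and at later times because $\bar n$ is not integrable at the origin. For $\delta>0$, the function $g-\tilde g+\delta e^{kt}$ is initially positive. At a first zero, $L_{\bar g}-\nabla^2$ applied to it would be nonpositive, a contradiction. Letting $\delta\to0$ gives $g\ge\tilde g$. ∎

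On $\mathbb Z^d$ we define $g_x$ as the upper limit of the solutions in growing boxes centered at $x$. This equals the thermodynamic limit whenever the latter exists. It is nondecreasing in each $Z_y$, and covariant under translations and inversion.

## 5. Results and Discussion

### 5.1 Four-point correlation function $S_4(q,t)$

Fix $t$, $\sigma$, $d$ and $\Delta>0$. Differentiating the Gaussian weight with respect to the mean of $\sigma_y$ gives

$$\rho(y)\equiv\sqrt\Delta\,\chi_U(y)=\langle\mu_0Z_y\rangle .$$

By the comparison principle, $\rho\ge0$.

**Two-sided bound.** *For all $x$ and $y$,*

$$\boxed{\;\rho(y)^2\le G_4(2y),\qquad 0\le G_4(x)\le\sqrt{\pi/8}\,\sum_y\sqrt{\rho(y)\,\rho(x-y)}\;}\tag{6}$$

For the lower bounds we use Harris's inequality: nondecreasing functions of independent variables have nonnegative covariance [14]. It gives $G_4\ge0$ at once. It also applies to $\mu_0$ and $\mu_{2y}$ conditionally on $Z_y$. Inversion through $y$ exchanges the sites $0$ and $2y$, so both observables have the same conditional mean $F(Z_y)$. Hence

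$$G_4(2y)\ge\operatorname{Var}F\ge\langle Z_yF(Z_y)\rangle^2=\rho(y)^2,$$

where the second step is the Cauchy–Schwarz inequality.

For the upper bound, let $F$ be any nondecreasing function with values in $[0,1]$. Let $Z,Z'$ be independent standard Gaussians, with density $\varphi$ and distribution function $\Phi$. The square $[-u,u]^2$ contains the disk of radius $u$, so $(2\Phi(u)-1)^2\ge1-e^{-u^2/2}$. Equivalently, $\Phi(1-\Phi)\le\sqrt{\pi/8}\,\varphi$. Therefore

$$\operatorname{Var}F\le\tfrac12\langle|F(Z)-F(Z')|\rangle=\int\Phi(1-\Phi)\,dF\le\sqrt{\pi/8}\,\langle ZF(Z)\rangle .\tag{7}$$

Now reveal the variables $Z_y$ one at a time. Let $D_y\mu$ be the change in the conditional mean of $\mu$ when $Z_y$ is revealed. These increments are orthogonal, so

$$G_4(x)=\sum_y\langle D_y\mu_0\,D_y\mu_x\rangle .$$

By Jensen's inequality, $\langle(D_y\mu_x)^2\rangle$ is at most the averaged variance of $\mu_x$ over $Z_y$ alone. By Eq. (7), this is at most $\sqrt{\pi/8}\,\rho(x-y)$. Applying Cauchy–Schwarz to each term completes the proof. ∎

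The martingale step is the one behind the Efron–Stein inequality [15]. Related lower bounds on covariances of monotone functions appear in Ref. 16, and related upper bounds for the random-field Ising model in Ref. 17. The comparison principle is what makes such methods available for glassy dynamics.

Equation (6) has three consequences for the lengths.

*Decay lengths.* Suppose that $\ln\chi_U(y)\simeq-(|y|/R_U)^\kappa$ at large distance, with $\kappa\ge1$. Since $|y|^\kappa+|x-y|^\kappa\ge2(|x|/2)^\kappa$, Eq. (6) gives

$$-2\Big(\frac{|x|}{2R_U}\Big)^{\kappa}(1+o(1))\le\ln G_4(x)\le-\Big(\frac{|x|}{2R_U}\Big)^{\kappa}(1-o(1)),$$

where the left inequality is for even sites. If $G_4$ also has a decay law of this type, with length $R_4$, its exponent must be the same $\kappa$, and

$$2^{1-1/\kappa}\le R_4/R_U\le2 .\tag{8}$$

For exponential tails, as observed for $G_4$ in Ref. 10, this reads $R_U\le R_4\le2R_U$.

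Monotonicity alone allows no better constants. The observable $\mu_x=\Phi(\sum_ye^{-|x-y|/R}Z_y)$ has $R_4=R_U=R$. The indicator that $Z_y>\sqrt{2|x-y|/R}$ for some $y$ has $R_U=R$ and $R_4=2R$.

*Lengths defined without assuming a shape.* Let $\ell_U$ be the smallest $\ell\ge1$ such that $\rho(x)\le e^{-|x|_1/\ell}$ for all $x$, where $|x|_1=\sum_i|x_i|$. Define $\ell_4$ in the same way from $G_4$. Then

$$\ell_U\le\ell_4\le8d\,\ell_U\ln(4d\,\ell_U).\tag{9}$$

The left inequality is immediate from Eq. (6). For the right one, put $\ell=\ell_U$ and $u=|x|_1/\ell$. The sum in Eq. (6) is bounded by one that factorizes over coordinates:

$$G_4(x)\le\prod_i\Big(|x_i|+\coth\frac1{2\ell}\Big)e^{-|x_i|/2\ell}\le\ell^d(u+3)^de^{-u/2}\le(4d\ell)^de^{-u/4}.$$

For $u\ge8d\ln(4d\ell)$ this is at most $e^{-u/8}$. For smaller $u$, the bound $G_4\le1/4<e^{-1}$ suffices.

*Exponents.* Suppose that $\rho$ and $G_4$ each follow a scaling form with a single length $\xi$ and a power-law amplitude. It is enough that, for some fixed $p$, the function is at most $\xi^pe^{-|x|/\xi}$ everywhere and at least $\xi^{-p}$ at some $|x|\ge\xi$. Both functions are at most $1/2$, so $c\,\xi/\ln\xi\le\ell\le C\xi\ln\xi$. By Eq. (9), the two scaling lengths then agree up to logarithms. They must share the exponents $\nu$ and $z$, whatever values the fluctuations give them. Reference 4 found $\nu\approx0.5$ and $z\approx5$ for both lengths.

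Equation (8) also holds for the unbounded observable $\mu_x=g_x$, provided all its moments are finite. In that case Hölder's inequality replaces the first step of Eq. (7). It gives the upper bound in Eq. (6) with any power below $1/2$ and a different prefactor.

**Bound on the amplitude.** *With $\xi_U$ given by Eq. (1),*

$$\boxed{\;\Delta\,\chi_U(q=0)^2\le\big(1+4\sqrt d\,\xi_U\big)^d\;}\tag{10}$$

The $Z_y$ are orthonormal, so Bessel's inequality gives $\sum_y\rho(y)^2\le\operatorname{Var}\mu_0\le1/4$. Because $\rho\ge0$, Chebyshev's inequality places at least half of $\sum_y\rho(y)$ within distance $2\sqrt d\,\xi_U$ of the origin. This ball contains $N\le(1+4\sqrt d\,\xi_U)^d$ sites. Cauchy–Schwarz then gives $(\frac12\sum_y\rho)^2\le N/4$. ∎

The reasoning is akin to the Harris–Chayes criterion [18] and to the bounds on $\chi_4$ in Ref. 3, but Eq. (10) involves only the response and its own length. At fixed $\Delta$, a law $\chi_U\propto\xi_U^{2-\eta}$ can persist to large $\xi_U$ only if

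$$2-\eta\le d/2 .$$

The IMCT value 4 therefore requires $d\ge8$, in agreement with Refs. 5 and 6. In three dimensions the bound is $3/2$, the value fitted in Ref. 4. The lengths there are small, so the equality may be fortuitous. But the discrepancy with 4 cannot be removed by reaching larger lengths.

### 5.2 Three-point correlation function $\chi_U(q,t)$

We now set $\Delta=0$ and $\sigma<0$, and pass to the continuum with unit stiffness. The response $\chi(q,t)$ of $g$ to a modulation of $\sigma$ is proportional to $\chi_U$. It solves

$$(L+q^2)\chi=1,\qquad\chi(q,0)=0,$$

where $L=L_g$. Define $\omega=2\sqrt{(1-\lambda)|\sigma|}$. On the glass side, at the same $|\sigma|$, the long-time response is $1/(q^2+\omega)$. The corresponding length is $\xi_g=\omega^{-1/2}$.

The solution rests on three identities that follow from Eqs. (3)–(5):

$$L\psi=0,\qquad L1=\Lambda g,\qquad Lg=2\sigma .$$

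Since $\omega^2=2\Lambda|\sigma|$, the last two combine into

$$L(\Lambda g+i\omega)=i\omega\,(\Lambda g+i\omega).\tag{11}$$

**A jump process.** The first identity turns $L$ into a Markov operator (a Doob transform):

$$\mathcal Au\equiv\frac{L(\psi u)}{\psi}=\int_0^tK(t,t')[u(t)-u(t')]\,dt',\qquad K(t,t')=2\,\frac{t'}{t}\,\frac{n(t')\,n(t-t')}{n(t)} .$$

Thus $-\mathcal A$ generates a decreasing process $T_s$ that jumps from $t$ to $t'$ at rate $K(t,t')$. The auxiliary time $s$ has the dimension of a squared length. The process is the size of a tagged fragment in a binary fragmentation [19], and a similar representation is known for censored fractional derivatives [20]. Write $\mathsf E_t$ for the expectation with $T_0=t$, and $\zeta$ for the time at which $T_s$ reaches zero.

For the estimates we scale to $|\sigma|=1$, so that constants depend only on $\lambda$. Since $n$ is monotone, property (B) gives $\psi\simeq bBt^b$ at long times. Together with (A), this shows

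$$c\,(t^{-a}+t^b)\le\psi(t)\le C\,(t^{-a}+t^b).$$

The rate of jumps from $t$ into $(t/4,t/2)$ is therefore at least $c\,\psi(t)$. Summing over dyadic intervals gives, for any starting point and $t_1\le1\le t_2$,

$$\mathsf E[\text{time spent in }(0,t_1)]\le Ct_1^a,\qquad\mathsf E[\text{time spent above }t_2]\le Ct_2^{-b}.\tag{12}$$

In particular, $\mathsf E_t\zeta$ is bounded in $t$.

Log-convexity of $n$ makes $K(t,t')$ nonincreasing in $t$. Two copies of the process can then be kept in order: whenever the upper copy jumps past the lower one, the lower copy jumps to the same point. So $\zeta$ increases stochastically with $t$. As $t\to\infty$, $\omega\zeta$ converges in law to a variable $\theta$, whose distribution depends only on $\lambda$.

**Exact solution.** *For all $q$ and $t$,*

$$\boxed{\;\chi(q,t)=\frac{q^2-\Lambda g(t)+(\Lambda/a)\,\psi(t)\,\mathsf E_te^{-q^2\zeta}}{q^4+\omega^2}\;}\tag{13}$$

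*As $t\to\infty$, $\chi/\psi\to(\gamma/|\sigma|)\,\mathcal X(q^2/\omega)$, where*

$$\boxed{\;\mathcal X(v)=\frac{r+\mathsf Ee^{-v\theta}}{(1+r)(1+v^2)},\qquad\mathsf Ee^{i\theta}=-r\;}\tag{14}$$

To prove this, let $u$ be smooth on $(0,t]$ with a finite limit at zero. Stopping the process below $\delta$ and letting $\delta\to0$, Dynkin's formula gives

$$u(t)=\mathsf E_t\Big[u(0)e^{-p\zeta}+\int_0^\zeta e^{-ps}(\mathcal A+p)u(T_s)\,ds\Big],\qquad\operatorname{Re}p\ge0 .\tag{15}$$

Take $p=-i\omega$ and $u=(\Lambda g+i\omega)/\psi$, for which $u(0)=\Lambda/a$. By Eq. (11) the integral vanishes, so

$$\mathsf E_te^{i\omega\zeta}=\frac{a\,(\Lambda g+i\omega)}{\Lambda\psi}.\tag{16}$$

The imaginary part of Eq. (16) and the Markov property imply

$$\mathsf E_t\sin[\omega(\zeta-s)_+]=\frac{a\omega}{\Lambda}\,\mathsf E_t\Big[\frac1{\psi(T_s)};\,s<\zeta\Big]\ge0,\tag{17}$$

where $(x)_+=\max(x,0)$. Next take $p=q^2$ and $u=\chi/\psi$ in Eq. (15). Using Eq. (17),

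$$\chi=\frac{\Lambda\psi}{a\omega}\,\mathsf E_t\int_0^\zeta e^{-q^2s}\sin\omega(\zeta-s)\,ds=\frac{\Lambda\psi}{a\omega}\,\frac{\mathsf E_t[q^2\sin\omega\zeta-\omega\cos\omega\zeta+\omega e^{-q^2\zeta}]}{q^4+\omega^2}.$$

Inserting Eq. (16) gives Eq. (13). Equation (14) follows from $g/\psi\to-1/b$ and $1/\psi\to0$. ∎

By the matching recalled in Sec. 3, $\mathcal X$ is the whole $q$-dependent factor in Eq. (2). It can also be written as

$$\mathcal X(v)=\frac1{1+r}\int_0^\infty e^{-vu}\,W(u)\,du,\qquad W(u)=\mathsf E\sin[(\theta-u)_+]\ge0 .\tag{18}$$

In real space, the response is therefore a positive mixture of Gaussians.

**Large wave numbers.** *For $|\sigma|=1$ and large $q$ and $v$,*

$$\mathsf E_te^{-q^2\zeta}\le Cq^{-2/a}\big(t^{-1}+q^{-2/b}\big),\qquad c\,v^{-2\gamma}\le\mathsf Ee^{-v\theta}\le C\,v^{-2\gamma}.\tag{19}$$

For the upper bounds, let $V(t)=t_1/(t+t_1)$. Using $K(t,t')(t-t')=2\psi(t-t')\psi(t')/\psi(t)$, we find

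$$-\frac{\mathcal AV}{V}=2\int_0^t\frac{\psi(t-t')\psi(t')}{\psi(t)(t'+t_1)}\,dt'\le C\int_0^{t/2}\frac{t'^{-a}+t'^b}{t'+t_1}\,dt'\le C_0\,(t_1^{-a}+t^b).$$

The middle step folds the integral about $t/2$. Choose $t_1$ and $t_2$ so that $C_0t_1^{-a}=C_0t_2^b=q^2/2$. Then

$$(\mathcal A+q^2)\Big(V+\frac{t_1}{t_2}\Big)\ge\Big(\frac{q^2}2-C_0t^b\Big)V+q^2\frac{t_1}{t_2}\ge0 .$$

The last inequality is clear for $t\le t_2$. For $t>t_2$ it follows from $C_0t^bV\le C_0t_1t_2^{b-1}$, which uses $b\le1$. Equation (15) now gives $\mathsf E_te^{-q^2\zeta}\le t_1/t+t_1/t_2$, and both upper bounds follow.

For the lower bound we exhibit a fast route to zero. By Eq. (12), the process falls below $t_2$ within a time $C/q^2$ with probability at least $1/2$. From any $t\in(t_1,t_2]$ it jumps below $t_1$ at a rate of at least $(2/t)\int_0^{t_1}\psi\ge c\,q^2t_1/t_2$. It then reaches zero within $C/q^2$ with probability at least $1/2$. Hence $\zeta\le C/q^2$ with probability at least $c\,t_1/t_2$, which is of order $q^{-4\gamma}$. ∎

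Equations (14) and (19) give

$$\mathcal X=\frac{a}{a+b}\,\frac{1+O\big((q\xi_g)^{-z}\big)}{1+(q\xi_g)^4}\qquad(q\xi_g\gg1),\tag{20}$$

and the order of the correction is sharp. For hard spheres ($a\approx0.31$, $b\approx0.58$ [12]) one has $z\approx10$.

Likewise, once $g(t)\le0$, Eq. (13) reduces for $q\xi_g\gg1$ to

$$\chi(q,t)\simeq\frac1{q^2}+\frac{\Lambda|g(t)|}{q^4},$$

uniformly in $t$. The decay changes from $q^{-4}$ to $q^{-2}$ at the length $(\Lambda|g|)^{-1/2}\propto t^{-b/2}$. This identifies the time-dependent crossover length anticipated in Ref. 2. At $\tau_\alpha$, where $|g|$ is of order one, the $q^{-4}$ window is $1\ll q\xi_g\ll\epsilon^{-1/4}$. Its narrowness accounts for the very small $\epsilon$ needed to resolve it in Ref. 11.

**Bounds at all wave numbers.** *With $\theta_*=\pi(3-r)/2r$,*

$$\frac{r+e^{-\theta_*v}}{(1+r)(1+v^2)}\le\mathcal X(v)\le\frac{1+e^{-\pi v}}{2(1+v^2)},\qquad\frac\pi2\le\frac{\xi_U^2}{\xi_g^2}\le\frac{\theta_*}{1+r}.\tag{21}$$

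We start with the upper bound on $\mathcal X$. For $0\le\theta\le u\le\pi$ we have $0\le\sin\frac{u-\theta}2\le\sin\frac u2\cos\frac\theta2$. Squaring gives

$$1-\cos(u-\theta)\le\tfrac12(1-\cos u)(1+\cos\theta).$$

Using $\mathsf Ee^{i\theta}=-r$, we obtain

$$\int_0^uW=r(1-\cos u)+\mathsf E[1-\cos(u-\theta);\,\theta<u]\le\frac{1+r}2\,(1-\cos u).$$

So the probability density $W/(1+r)$ stochastically dominates the density $\frac12\sin u$ on $[0,\pi]$. With Eq. (18), this gives the upper bound on $\mathcal X$. Its slope at $v=0$ gives the lower bound on $\xi_U$.

The other two bounds follow from $\mathsf E\theta\le\theta_*$, by Jensen's inequality and the relation $\xi_U^2/\xi_g^2=\mathsf E\theta/(1+r)$. We prove $\mathsf E\theta\le\theta_*$ in three steps.

First, $W(3\pi/2)=\mathsf E[\cos\theta;\,\theta>3\pi/2]\ge0$. Hence

$$\mathsf P(\theta>3\pi/2)\le\mathsf E(1+\cos\theta)=1-r .$$

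Second, $\mathsf E_t\,\omega\zeta\le\mathsf E\theta$ for every $t$. The Markov property then gives

$$\mathsf E(\theta-3\pi/2)_+\le(1-r)\,\mathsf E\theta .$$

Third, put $u_0=\pi+\arctan(\pi/2)$ and $k=\sqrt{1+\pi^2/4}$. Then

$$\min(\theta,3\pi/2)\le\pi+\frac\pi2(1+\cos\theta)-\sin\theta-k\sin[(\theta-u_0)_+].$$

For $\theta>u_0$ the right side equals $3\pi/2$. For $\theta\le u_0$, set $\alpha=\theta-\pi$. The right side then exceeds $\theta$ by $\frac\pi2(1-\cos\alpha)+\sin\alpha-\alpha$. This is nonnegative for $\alpha\le0$ and increasing on $[0,\pi/2]$. Averaging and using $W(u_0)\ge0$ gives

$$\mathsf E\min(\theta,3\pi/2)\le\pi(3-r)/2 .$$

Adding the last two steps yields $r\,\mathsf E\theta\le\pi(3-r)/2$. ∎

As $\lambda\to1$ one has $r\to1$, and the bounds coincide. In this limit,

$$\mathcal X(v)=\frac{1+e^{-\pi v}}{2(1+v^2)},\qquad\frac{\xi_U}{\xi_g}=\sqrt{\frac\pi2}.$$

For hard spheres, Eq. (21) places $\xi_U/\xi_g$ between about 1.25 and 2.2.

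**Large distances.** *The function $\mathcal X$ is entire. Its real-space transform is at most $C\exp[-c\,(|x|/\xi_g)^{z/(z-1)}]$ for $|x|\ge\xi_g$.*

Let $k$ be large, and set $t_1=ck^{-1/a}$ and $t_2=Ck^{1/b}$. Split $\zeta$ into the times spent above $t_2$, in $[t_1,t_2]$, and below $t_1$.

By Eq. (12), the constants can be chosen so that the first and last times have mean at most $1/2k$ from any starting point. By the Markov property, their $m$-th moments are at most $m!/(2k)^m$. Each therefore contributes a factor of at most 2 to $\mathsf E_te^{k\zeta}$.

In the middle range, jumps of length between $t_1/4$ and $t_1/2$ give

$$\mathcal Ae^{t/t_1}\ge c'\,t_1^{-a}e^{t/t_1}\ge k\,e^{t/t_1},$$

after decreasing the constant in $t_1$ if necessary. So $\exp(ks+T_s/t_1)$ is a supermartingale there, and this range contributes at most $e^{t_2/t_1}$. Altogether,

$$\mathsf E_te^{k\zeta}\le4\exp(Ck^{2\gamma}).$$

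Optimizing over $k$ gives, for large $u$,

$$W(u)\le\mathsf P(\theta>u)\le C\exp[-c\,u^{2\gamma/(2\gamma-1)}].$$

Equation (18) then shows that $\mathcal X$ is entire. Integrating $W(u)$ against the Gaussians $u^{-d/2}\exp(-|x|^2/4u\xi_g^2)$ gives the stated decay. ∎

The apparent pole in Eq. (2) is thus cancelled by a zero of $\Xi$. The mean-field response decays faster than any exponential, with the same exponent $z$ that relates $\tau_\alpha$ to $\xi$. The Ornstein–Zernike form cannot be exact. Nor can the form $1/[1+(q\xi)^2+(q\xi)^4]$ used in Ref. 4, which has poles and changes sign in real space.

## 6. Summary and Conclusions

We have shown that in SBR the response to a static field and the four-point function have comparable spatial range. This holds beyond perturbation theory and in every dimension, Eqs. (6), (8) and (9). It establishes within that theory the correspondence that Kim *et al.* observed numerically. The same monotonicity limits the amplitude of the response to order $\xi_U^{d/2}$. In three dimensions, their exponent 1.5 is therefore the largest one allowed asymptotically.

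At the mean-field level, Eqs. (13) and (14) determine the function left open in IMCT. They fix the amplitude of its $q^{-4}$ tail and the crossover to $q^{-2}$, and they exclude an Ornstein–Zernike pole. Equation (21) bounds the function and a universal ratio of lengths in terms of $a/b$ alone.

These results concern Eq. (3), with the inputs (A) and (B), and not a microscopic Hamiltonian. SBR is controlled in the β regime, so the comparison with data at $\tau_\alpha$ is an extrapolation. The mean-field α-regime results rely on the usual matching. For the second-moment lengths, we have proved agreement only up to logarithms and under a one-length scaling form. Whether the $q^{-4}$ tail survives at $\Delta>0$ remains open.

Inhomogeneous simulations could test the predictions directly. In particular, the ratio $R_4/R_U$ requires no knowledge of the parameters of the theory.

## References

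1. Berthier, L.; Biroli, G. *Rev. Mod. Phys.* **2011**, *83*, 587.
2. Biroli, G.; Bouchaud, J.-P.; Miyazaki, K.; Reichman, D. R. *Phys. Rev. Lett.* **2006**, *97*, 195701.
3. Berthier, L. et al. *J. Chem. Phys.* **2007**, *126*, 184503 and 184504.
4. Kim, K.; Saito, S.; Miyazaki, K.; Biroli, G.; Reichman, D. R. arXiv:1310.6449, **2013**.
5. Biroli, G.; Bouchaud, J.-P. *J. Phys.: Condens. Matter* **2007**, *19*, 205101.
6. Franz, S.; Parisi, G.; Ricci-Tersenghi, F.; Rizzo, T. *Eur. Phys. J. E* **2011**, *34*, 102.
7. Rizzo, T. *EPL* **2014**, *106*, 56003; *Phys. Rev. B* **2016**, *94*, 014202.
8. Rizzo, T.; Voigtmann, T. Solvable Models of Supercooled Liquids in Three Dimensions. arXiv:1903.01773.
9. Laudicina, C. C. L.; Janssen, L. M. C.; Szamel, G. Theory of the β-Relaxation Beyond Mode-Coupling Theory: A Microscopic Treatment. arXiv:2512.13092.
10. Laudicina, C. C. L.; Pihlajamaa, I.; Janssen, L. M. C.; Voigtmann, T.; Rizzo, T. Non-Monotonic Dynamical Correlations Across the Glass Crossover. arXiv:2608.21219.
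11. Szamel, G.; Flenner, E. *Phys. Rev. E* **2010**, *81*, 031507.
12. Götze, W. *Complex Dynamics of Glass-Forming Liquids: A Mode-Coupling Theory*; Oxford University Press, 2009.
13. Götze, W.; Sjögren, L. *J. Math. Anal. Appl.* **1995**, *195*, 230.
14. Harris, T. E. *Proc. Cambridge Philos. Soc.* **1960**, *56*, 13.
15. Efron, B.; Stein, C. *Ann. Stat.* **1981**, *9*, 586.
16. Talagrand, M. *Combinatorica* **1996**, *16*, 243; Keller, N.; Mossel, E.; Sen, A. *Ann. Inst. H. Poincaré Probab. Stat.* **2014**, *50*, 1121.
17. Aizenman, M.; Peled, R. A Power-Law Upper Bound on the Correlations in the 2D Random Field Ising Model. arXiv:1808.08351.
18. Chayes, J. T.; Chayes, L.; Fisher, D. S.; Spencer, T. *Phys. Rev. Lett.* **1986**, *57*, 2999.
19. Bertoin, J. *Random Fragmentation and Coagulation Processes*; Cambridge University Press, 2006.
20. Du, Q.; Toniazzi, L.; Xu, Z. *Fract. Calc. Appl. Anal.* **2021**, *24*, 1035.
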